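\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classification of the stable affine solutions of\\ compressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

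\begin{abstract}
We determine which global affine solutions of compressible Hookean elastodynamics in $\R^d$, $d=2,3$, with pressure $\rho^\gamma$ are stable in $H^s$, $s>\frac d2+1$. If $M$ is the initial velocity gradient, stability holds exactly when $M$ is invertible, or $\rank M^2=\rank M$ and $(\gamma-1)\rank M>\frac{5-d}{4}$. At the threshold there is norm inflation. In all remaining cases some arbitrarily small, smooth, compactly supported perturbations blow up in finite time. For the isotropic expansion studied by Hu, Tu, Wang and Wen, we improve each of their rates by $(1+t)^{-1/2}$ and show that the new rates are optimal.
\end{abstract}

\noindent\textbf{Keywords:} Compressible elastodynamics; affine solutions; stability; blow-up; critical exponent.

\tableofcontents

\section{Introduction}

A compressible Hookean elastic medium filling $\R^d$, $d=2,3$, is described by
\begin{equation}\label{euler}
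\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv(\rho FF^\top),\\
\partial_tF+u\cdot\nabla F=\nabla u\,F.
\end{cases}
\end{equation}
Here $\gamma>1$, $\rho$ is the density, $u$ the velocity and $F$ the deformation gradient. We impose the usual constraints: $F$ is the gradient of the flow map $x=\xi(t,y)$, and $\rho\det F=1$.

Much is known near the state of rest. In three dimensions small, rapidly decaying disturbances exist almost globally \cite{John88,KS}. They may form singularities \cite{John84}, and they are global under a null condition \cite{Agemi,Sid00}. For incompressible media global existence was proved in \cite{ST} for $d=3$ and in \cite{Lei,Wang} for $d=2$.

Expansion is another mechanism that can prevent singularities. For the Euler equations it was exploited by Serre \cite{Serre} and Grassin \cite{Grassin}. The expanding affine gas flows of Sideris \cite{Sid17} were shown to be stable in \cite{HJ,SS}, and a related recent result for self-gravitating elastic bodies is \cite{JL}. For fluids on expanding cosmological backgrounds, stability depends on the expansion rate \cite{Speck,FMOOW}. Shear can have the opposite effect: inviscid compressible Couette flow is linearly unstable \cite{ADM}.

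The work closest to ours is that of Hu, Tu, Wang and Wen \cite{HTWW}. They proved that $H^3$ perturbations of size $\varepsilon\ll1$ of the solution
\begin{equation}\label{iso}
(\bar\rho,\bar u,\bar F)=\Big((1+t)^{-d},\ \frac{x}{1+t},\ (1+t)I\Big)
\end{equation}
of \eqref{euler} are global and satisfy, for $0\le i\le3$,
\begin{equation}\label{old}
\|\nabla^i(\rho-\bar\rho)\|_{L^2}\le C\varepsilon(1+t)^{-\frac d2-\frac12-i},\qquad
\|\nabla^i(u-\bar u,F-\bar F)\|_{L^2}\le C\varepsilon(1+t)^{\frac d2+\frac12-i}.
\end{equation}
In the Lagrangian coordinate their bound for the perturbation grows like $(1+t)^{1/2}$. We remove this growth, and we decide the stability question for every affine solution.

A flow map $\xi=A(t)y$ gives a solution exactly when $\ddot A=0$; see \eqref{lag}. The global affine solutions are therefore
\begin{equation}\label{affine}
A(t)=(I+tM)A_0,\qquad \det A_0>0,\qquad M\text{ has no negative real eigenvalue}.
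\end{equation}
Their initial velocity is $Mx$. Let $r$ be the number of nonzero eigenvalues of $M$, counted with multiplicity. Let $k$ be the size of the largest Jordan block of $M$ with eigenvalue $0$, with $k=0$ if $M$ is invertible. Thus $k\le1$ means $\rank M^2=\rank M$, and in that case $r=\rank M$.

Write $\xi=A(t)y+w$ and $\partial w=(\partial_tw,\nabla_yw)$. By a solution we mean $w\in C_tH^{s+1}\cap C^1_tH^s$ with $\det\nabla\xi>0$. We call \eqref{affine} \emph{stable in $H^s$} if for each $\delta>0$ there is $\varepsilon>0$ such that every solution with $\|\partial w(0)\|_{H^s}\le\varepsilon$ is global and satisfies $\sup_{t\ge0}\|\partial w(t)\|_{H^s}\le\delta$.

\begin{theorem}\label{main}
Let $d=2,3$, $\gamma>1$ and $s>\frac d2+1$. The affine solution \eqref{affine} is stable in $H^s$ if and only if
\begin{equation}\label{cond}
k=0,\qquad\text{or}\qquad k=1\ \text{ and }\ r(\gamma-1)>\frac{5-d}{4}.
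\end{equation}
More precisely, the following hold.
\begin{enumerate}
\item[(i)] Under \eqref{cond}, every solution with $\|\partial w(0)\|_{H^s}$ sufficiently small is global, and
\[
\sup_{t\ge0}\|\partial w(t)\|_{H^s}\le C\|\partial w(0)\|_{H^s}.
\]
Moreover $\|\partial(w-w_+)(t)\|_{H^{s-1}}\to0$ as $t\to\infty$, where $w_+$ solves the linear system $\cL w_+=0$ with $\cL$ given by \eqref{L}. If $k=0$ or $r(\gamma-1)>1$, one may instead take $w_+$ to be a free wave.
\item[(ii)] If $k\ge2$, or if $k=1$ and $r(\gamma-1)<\frac{5-d}4$, there are $C_c^\infty$ data, arbitrarily small in $H^{s+1}\times H^s$, whose solution has a finite lifespan.
\item[(iii)] If $k=1$ and $r(\gamma-1)=\frac{5-d}4$, then for each $\varepsilon>0$ there is a smooth solution with $\|\partial w(0)\|_{H^s}\le\varepsilon$ and $\|\partial w(t)\|_{H^s}\ge\varepsilon^{-1}$ for some $t>0$.
\end{enumerate}
\end{theorem}

For example, the partial expansions $\diag(1+t,1)$, $\diag(1+t,1,1)$ and $\diag(1+t,1+t,1)$ are stable exactly when $\gamma>\frac74$, $\gamma>\frac32$ and $\gamma>\frac54$, respectively. Couette flow is unstable for every $\gamma$, even when it is combined with expansion in the third direction. For \eqref{iso} we obtain the sharp form of \eqref{old}, under the hypotheses of \cite{HTWW}.

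\begin{corollary}\label{rates}
Let $\xi_0$ be a diffeomorphism of $\R^d$, $F_0\circ\xi_0=\nabla\xi_0$, $\rho_0\det F_0=1$, and
\[
\|(\rho_0-1,u_0-x,F_0-I)\|_{H^3}+\|\xi_0^{-1}-x\|_{H^4}\le\varepsilon
\]
with $\varepsilon$ small. Then the global solution of \eqref{euler} satisfies, for $0\le i\le3$,
\begin{equation}\label{new}
\|\nabla^i(\rho-\bar\rho)\|_{L^2}\le C\varepsilon(1+t)^{-\frac d2-1-i},\qquad
\|\nabla^i(u-\bar u,F-\bar F)\|_{L^2}\le C\varepsilon(1+t)^{\frac d2-i}.
\end{equation}
There are arbitrarily small data for which each of $\rho,u,F$ obeys the matching lower bounds for all large $t$.
\end{corollary}

In case (iii) we do not know whether small solutions can also blow up. We also stress that the threshold refers to unweighted Sobolev norms, as used in \cite{HTWW}. It may be different for data that are small in weighted norms.

Let us explain the threshold. For $k=1$ the nonlinearity carries a factor $t^{-\alpha}$ with $\alpha=r(\gamma-1)$. A plane pressure pulse of amplitude $a$ breaks at the time $T$ given by $aT^{1-\alpha}\sim1$. Up to that time its centre only sees data in a disc of radius about $\sqrt T$, as in Knapp's example. The truncated pulse has norm $aT^{(d-1)/4}$, which is small exactly when $\alpha<\frac{5-d}4$.

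For (i) we symmetrize the system with a sound speed variable as in \cite{MUK}. We then prove Strichartz estimates, using the frequency-dependent subdivision of time of Bahouri--Chemin \cite{BC} and Tataru \cite{Tataru}. For (ii) we combine the crossing of characteristics \cite{Lax,John74} with a sharp domain of dependence. Plane waves were localized in this way by Lindblad \cite{Lindblad} to prove ill-posedness at low regularity; see \cite{ACY} for elastic waves. In case (iii) a single pulse does not suffice. We superpose about $N$ pulses of norm $K/N$, acting on different time scales. Their total norm tends to zero as $N\to\infty$, but their effects add up. A variational argument produces a ray on which the frequency grows by an arbitrarily large factor, and a Gaussian beam \cite{Ralston} converts this into growth of the norm.

Section \ref{s2} sets up the problem and proves (i). Sections \ref{s3} and \ref{s4} prove (ii) and (iii). Corollary \ref{rates} is derived in Section \ref{s5}.

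\section{Global well-posedness in the Lagrangian coordinate}\label{s2}

\subsection{Reformulation in the Lagrangian coordinate}

From now on $F=\nabla\xi=A+\nabla w$ is a function of $(t,y)$, and $J=\det F$. As long as $\xi(t,\cdot)$ is a diffeomorphism, \eqref{euler} is equivalent to
\begin{equation}\label{lag}
\partial_t^2\xi=\Delta\xi-JF^{-\top}\nabla(J^{-\gamma})=\dv\mathcal W'(F),\qquad \mathcal W(F)=\frac{|F|^2}2+\frac{J^{1-\gamma}}{\gamma-1};
\end{equation}
see \cite[Section 2.1]{HTWW}. Put $G(F)=\sqrt\gamma\,J^{\frac{1-\gamma}2}F^{-\top}$. By Jacobi's formula, \eqref{lag} becomes
\begin{equation}\label{eq}
\cP(w):=\partial_t^2w-\Delta w-\cC(A+\nabla w)\nabla^2w=0,\qquad
(\cC(F)\nabla^2w)_i=G_{il}G_{jn}\partial_l\partial_nw_j .
\end{equation}
For a covector $\zeta$, shear waves have temporal frequency $|\zeta|$, and pressure waves have the larger temporal frequency
\[
\fc(F,\zeta)=\big(|\zeta|^2+|G(F)\zeta|^2\big)^{1/2}.
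\]
We use the notation
\[
\jt=1+t,\qquad \alpha=r(\gamma-1)+2-2k,\qquad \beta=\frac{d-1}4,\qquad \alpha_d=1-\beta=\frac{5-d}4 .
\]
Condition \eqref{cond} says that $k\le1$ and $\alpha>\alpha_d$. Constants may depend on $A$, $\gamma$ and the indices of the norms involved.

\subsection{Perturbations of affine solutions}

By the Jordan decomposition of $M$, the functions $\jt^{-r}\det A$ and $\jt^{1-k}A^{-1}$ are smooth functions of $\jt^{-1}\in[0,1]$ with nonzero limits at $t=\infty$. The same is then true of $\jt^{\alpha/2}G(A)$, whose limit we call $G_\infty$. After a rotation of $y$ we may assume that $G_\infty e_1\ne0$.

Let $m(t)=A^{-\top}e_1$. For a vector $U$, set $\theta=1+m\cdot U$ and $F=A+U\otimes e_1$. If $\theta>0$, then
\begin{equation}\label{rankone}
J=\theta\det A,\qquad F^{-\top}=A^{-\top}-\theta^{-1}m\otimes A^{-1}U,\qquad G(F)e_1=\theta^{-\frac{\gamma+1}2}G(A)e_1 .
\end{equation}

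Suppose now that $k\le1$. Then $|A^{-1}|\lesssim1$ and $|A^{-1}\dot A|\lesssim\jt^{-1}$. Factoring $A+X=A(I+A^{-1}X)$, we find $\delta_0>0$ such that
\begin{equation}\label{smooth}
\jt^{\alpha/2}G(A+X)\ \text{ is a smooth function of }\ (\jt^{-1},X)\in[0,1]\times\{|X|\le\delta_0\}.
\end{equation}
Define
\begin{equation}\label{L}
\cL w=\partial_t^2w-\Delta w-\jt^{-\alpha}\,G_\infty\nabla\big((G_\infty\nabla)\cdot w\big).
\end{equation}
With $\cQ(X)=\cC(A+X)-\cC(A)$, property \eqref{smooth} gives
\begin{equation}\label{split}
\cP(w)=\cL w-\mathcal R(t)\nabla^2w-\cQ(\nabla w)\nabla^2w,\qquad
|\mathcal R|\lesssim\jt^{-1-\alpha},\qquad |\partial_X^j\cQ|\lesssim\jt^{-\alpha}.
\end{equation}

\subsection{Local existence and uniqueness}

In the unknowns $(v,X)=(\partial_tw,\nabla w)$, equation \eqref{eq} is a symmetrizable hyperbolic system with energy density $|v|^2+|X|^2+(G:X)^2$. The classical theory \cite{Kato,Majda}, \cite[Chapter 16]{Taylor} gives the following, for every $k$ and in both time directions.

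\begin{pro}\label{local}
Data in $H^{s+1}\times H^s$ at a time $t_0\ge0$ with $J>0$ generate a unique local solution. It can be continued as long as $\|\partial w\|_{W^{1,\infty}}$ and $\|J^{-1}\|_{L^\infty}$ stay bounded. Higher Sobolev regularity and compactness of the support are preserved. On a fixed compact time interval, small data generate a solution whose $H^{s+1}\times H^s$ norm is bounded by a constant times that of the data.
\end{pro}

\subsection{A priori estimates}

In this subsection $k\le1$, $\alpha>0$, and $\cI\subset[0,\infty)$ is a closed interval. Constants do not depend on $\cI$.

\begin{pro}\label{apriori}
Let $1/\beta<q<\infty$ and $\frac1q+\frac1{q'}=1$. There is $\varepsilon_0>0$ such that, if $t_0\in\cI$ and
\[
\big(1+\|\jt^{-\alpha}\|_{L^{q'}(\cI)}\big)\|\partial w(t_0)\|_{H^s}\le\varepsilon_0,
\]
then the solution exists on $\cI$ and
\[
\|\partial w\|_{L^\infty(\cI;H^s)}+\|\partial w\|_{L^q(\cI;W^{1,\infty})}\le C\|\partial w(t_0)\|_{H^s}.
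\]
\end{pro}

We need an energy estimate and a dispersive estimate.

\begin{lemma}\label{energy}
Let $w$ be a solution with $|\nabla w|\le\delta_0$, and put $\Theta=\jt^{-1-\alpha}+\jt^{-\alpha}\|\partial w\|_{W^{1,\infty}}$. There is $E(t)\sim\|\partial w(t)\|_{H^s}$ such that
\[
|\dot E|+\|\cL w\|_{H^{s-1}}\le C\,\Theta E .
\]
\end{lemma}

\begin{proof}
The bound for $\cL w$ follows from \eqref{split} and the Moser estimates. Let
\[
v=\partial_tw,\qquad X=\nabla w,\qquad \pi=\frac{2\sqrt\gamma}{1-\gamma}\Big(J^{\frac{1-\gamma}2}-(\det A)^{\frac{1-\gamma}2}\Big).
\]
With $G=G(F)$ we obtain the symmetric system
\[
\partial_tv=\dv X+G\nabla\pi,\qquad \partial_tX=\nabla v,\qquad \partial_t\pi=G:\nabla v+f,\qquad f=(G-G(A)):\dot A .
\]
Both $\pi$ and $f$ equal $(\det A)^{\frac{1-\gamma}2}$ times a smooth function of $A^{-1}X$ that vanishes at $0$. For $f$ this function is also linear in $A^{-1}\dot A$. Since $(\det A)^{\frac{1-\gamma}2}|A^{-1}|\sim\jt^{-\alpha/2}$, this and \eqref{smooth} give
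\begin{gather*}
\|\pi\|_{H^s}+\|G-G(A)\|_{H^s}+\jt\|f\|_{H^s}\lesssim\jt^{-\alpha/2}\|X\|_{H^s},\\
\|\nabla\pi\|_{L^\infty}+\|\nabla G\|_{L^\infty}\lesssim\jt^{-\alpha/2}\|\nabla X\|_{L^\infty}.
\end{gather*}
Set $E=\|(v,X,\pi)\|_{H^s}$. Apply $(1-\Delta)^{s/2}$ to the system, integrate by parts, and use the Kato--Ponce commutator estimate \cite{KP}. The result is
\begin{align*}
\Big|\frac{d}{dt}E^2\Big|\lesssim{}&\|\nabla G\|_{L^\infty}\|v\|_{H^s}\|\pi\|_{H^s}+\|f\|_{H^s}\|\pi\|_{H^s}\\
&+\|G-G(A)\|_{H^s}\big(\|\nabla\pi\|_{L^\infty}\|v\|_{H^s}+\|\nabla v\|_{L^\infty}\|\pi\|_{H^s}\big)\lesssim\Theta E^2 .\qedhere
\end{align*}
\end{proof}

Part (b) of the next lemma is used only in Section \ref{s4}.

\begin{lemma}\label{strich}
{\rm(a)} For $1/\beta<q<\infty$,
\[
\|\partial h\|_{L^q(\cI;W^{1,\infty})}\lesssim\|\partial h\|_{L^\infty(\cI;H^s)}+\|\cL h\|_{L^1(\cI;H^{s-1})}.
\]
{\rm(b)} Let $\alpha=\alpha_d$, $N\ge1$, $\cI=[t_0,t_1]\subset[1,e^N]$, and $1/q_0=1-\beta/2$. If $\cL h=f_1+f_2$ with zero data at $t_0$, then for integers $\ell\ge2$, with time norms over $\cI$,
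\[
\|\partial h\|_{L^\infty H^\ell}+N^{-1}\|t^{-\alpha}\partial h\|_{L^1W^{\ell-2,\infty}}\lesssim\|f_1\|_{L^1H^\ell}+\|f_2\|_{L^{q_0}W^{\ell+1,4/3}}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the Fourier multiplier that projects orthogonally onto $G_\infty\zeta$. It is defined for almost every $\zeta$, and we only use that it is bounded on $L^2$. Put
\[
\omega(t,\zeta)=\big(|\zeta|^2+\jt^{-\alpha}|G_\infty\zeta|^2\big)^{1/2},\qquad S(t)=\exp\Big(\pm i\int_0^t\omega(t',-i\nabla)\,dt'\Big).
\]
The functions $W=\Pi(\partial_t\pm i\omega)h$ satisfy
\begin{equation}\label{half}
(\partial_t\mp i\omega)W=\Pi(\cL h\pm i\dot\omega h),\qquad |\dot\omega|\lesssim\jt^{-1-\alpha}|\zeta| .
\end{equation}
The same holds with $(\Pi,\omega)$ replaced by $(I-\Pi,|\zeta|)$. One recovers $\partial h$ from these four functions by homogeneous multipliers of degree zero that are smooth for $\zeta\ne0$, uniformly in $t$. So it suffices to estimate the dyadic pieces $P_\lambda W$, $\lambda\in2^{\mathbb Z}$.

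On $|\zeta|\sim1$, all $\zeta$-derivatives of $\omega$ are bounded, and its Hessian is uniformly positive on $\zeta^\perp$. Time averages of $\omega$ inherit both properties. Stationary phase in $d-1$ variables therefore gives
\[
\|S(t)S(t')^*P_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^d(1+\lambda|t-t'|)^{-2\beta}.
\]
By the $TT^*$ argument and Young's inequality,
\begin{equation}\label{st1}
\|SP_\lambda f\|_{L^qL^\infty}\lesssim\lambda^{\frac d2-\frac1q}\|f\|_{L^2},\qquad
\|SP_\lambda f\|_{L^{1/\beta}(\cI;L^\infty)}\lesssim\lambda^{\frac d2-\beta}\log^\beta(2+\lambda|\cI|)\|f\|_{L^2}.
\end{equation}
Interpolating with the $L^2$ bound and using the Hardy--Littlewood--Sobolev inequality, we also get $\|SP_\lambda f\|_{L^{2/\beta}L^4}\lesssim\lambda^{\frac d4-\frac\beta2}\|f\|_{L^2}$. Summing in $\lambda$ and dualizing,
\begin{equation}\label{st2}
\Big\|\int S(t)^*f(t)\,dt\Big\|_{L^2}\lesssim\|f\|_{L^{q_0}W^{1,4/3}} .
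\end{equation}

(a) Let $Y$ be the right side of the claim. The source in \eqref{half} is $O(Y)$ in $L^1H^{s-1}$. For $\lambda\ge1$, divide $\cI$ into $\lambda$ intervals on each of which this norm is $O(Y/\lambda)$. On each of them Duhamel's formula and \eqref{st1} give $\|P_\lambda W\|_{L^qL^\infty}\lesssim\lambda^{\frac d2-\frac1q-s}Y$. Hence $\|P_\lambda W\|_{L^q(\cI;L^\infty)}\lesssim\lambda^{\frac d2-s}Y$. For $\lambda<1$ we get $\lambda^{\frac d2-\frac1q}Y$ without subdividing. Since $s>\frac d2+1$, the pieces can be summed in $L^qW^{1,\infty}$.

(b) The bound in $L^\infty H^\ell$ follows from \eqref{half}, \eqref{st2} and Gronwall's inequality. The term $\dot\omega h$ may then be included in $f_1$. Next, \eqref{st1} and \eqref{st2} bound $\partial h$ in $L^{1/\beta}W^{\ell-2,\infty}$ by $CN^\beta$ times the right side. For $f_2$ we use here the Christ--Kiselev lemma \cite{CK}: an integral operator bounded from $L^{q_0}_t$ to $L^{1/\beta}_t$ remains so when restricted to $t'<t$, because $q_0<1/\beta$. Finally $\|t^{-\alpha}\|_{L^{1/\alpha}(\cI)}\le N^\alpha$ and $\alpha+\beta=1$, so H\"older's inequality completes the proof.
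\end{proof}

\subsection{Proof of Proposition \ref{apriori} and Theorem \ref{main}(i)}

Let $\varepsilon=\|\partial w(t_0)\|_{H^s}$. Consider a subinterval containing $t_0$ on which the solution exists and
\[
|\nabla w|\le\delta_0,\qquad \int\jt^{-\alpha}\|\partial w\|_{W^{1,\infty}}\,dt\le1 .
\]
There $\int\Theta\,dt\le C$, so Lemma \ref{energy} gives $\|\partial w\|_{L^\infty H^s}+\|\cL w\|_{L^1H^{s-1}}\le C\varepsilon$. Lemma \ref{strich}(a) then gives $\|\partial w\|_{L^qW^{1,\infty}}\le C\varepsilon$. By the Sobolev and H\"older inequalities, both displayed quantities are at most $C\varepsilon_0$. A continuity argument and Proposition \ref{local} prove Proposition \ref{apriori}.

If $\alpha>1-\beta$, choose $q>1/\beta$ with $\alpha q'>1$, and take $\cI=[0,\infty)$. This gives global existence and the uniform bound. By \eqref{half}, the propagator of $\cL$ between any two times is uniformly bounded in the norm $\|\partial h\|_{H^{s-1}}$. Since $\cL w\in L^1H^{s-1}$, Duhamel's formula yields $w_+$. If $\alpha>1$, the same argument applies to the free wave equation, because
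\begin{equation}\label{box}
\|(\partial_t^2-\Delta)w\|_{H^{s-1}}\le C\varepsilon\jt^{-\alpha}.
\end{equation}
This proves Theorem \ref{main}(i). Note that $|A^{-1}\nabla w|\le\frac12$, so $\xi(t,\cdot)$ is a diffeomorphism and we obtain a global solution of \eqref{euler}. \qed

\section{Blow-up of small perturbations}\label{s3}

The hypothesis of Theorem \ref{main}(ii) splits into three cases:
\[
\text{(A)}\ \ k=1,\ 0\le\alpha<\alpha_d;\qquad \text{(B)}\ \ k\ge2,\ \alpha\le0;\qquad \text{(C)}\ \ k\ge2,\ \alpha>0 .
\]
Since $r+k\le d\le3$, case (C) forces $d=3$, $k=2$, $r=1$ and $\alpha=\gamma-3$. In that case we fix $\sigma$ with $0<2\sigma<\min\{\alpha,\frac4{\gamma+1}\}$. In particular $2\sigma<1$.

\subsection{Domain of dependence}

\begin{lemma}\label{dod}
Let $\Omega=\{(t,y):t_0\le t\le t_1,\ \zeta_j\cdot y\ge b_j(t)\text{ for all }j\}$, with finitely many vectors $\zeta_j\neq0$ and $C^1$ functions $b_j$. Let $w,\tilde w$ be smooth solutions of \eqref{eq} on $\Omega$, with bounded supports in $\Omega$ and the same data at $t_0$. If $\dot b_j\ge\fc(A+\nabla\tilde w,\zeta_j)$ on the $j$th face for each $j$, then $w=\tilde w$ on $\Omega$.
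\end{lemma}

\begin{proof}
Put $h=w-\tilde w$, $\tilde F=A+\nabla\tilde w$ and $\tilde G=G(\tilde F)$. Then $\partial_t^2h-\Delta h-\cC(\tilde F)\nabla^2h=O(|\nabla h|)$. So $e=\frac12(|\partial h|^2+(\tilde G:\nabla h)^2)$ satisfies $\partial_te=\dv\mathsf f+O(e)$, where
\[
\mathsf f\cdot\zeta=\partial_th\cdot\big(\nabla h\,\zeta+(\tilde G:\nabla h)\tilde G\zeta\big).
\]
The Cauchy--Schwarz inequality gives $|\mathsf f\cdot\zeta|\le\fc(\tilde F,\zeta)e$. When we differentiate the integral of $e$ over a time slice of $\Omega$, the boundary terms are therefore nonpositive. Gronwall's inequality gives $e=0$.
\end{proof}

\subsection{Plane waves}

Write $z=y_1$ and
\[
\mu=|m|,\qquad n=m/\mu,\qquad g=|G(A)e_1|,\qquad \bar c=(1+g^2)^{1/2}.
\]
For $t\ge1$ we have $\mu\sim|A^{-1}|\sim t^{k-1}$ and $g\sim|G(A)|\sim t^{-\alpha/2}$. Also $|\dot n|\lesssim t^{-2}$, and the logarithmic derivatives of $\mu,g,\bar c$ are $O(1/t)$.

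For a solution $\tilde w(t,z)$ set
\[
U=\partial_z\tilde w,\quad V=\partial_t\tilde w,\quad p=n\cdot U,\quad\theta=1+\mu p,\quad Q=g^2\theta^{-\gamma-1},\quad c(t,p)=(1+Q)^{1/2}.
\]
By \eqref{rankone}, the equations are $\partial_tU=\partial_zV$ and $\partial_tV=\partial_zU+Qn\,\partial_zp$. Define
\[
\Psi(t,p)=\int_0^pc(t,p')\,dp',\qquad R_\pm=\Psi\mp n\cdot V,\qquad S_\pm=(I-n\otimes n)(U\mp V).
\]
Let $\Psi_t$ denote the time derivative at fixed $p$. A direct computation gives
\begin{equation}\label{riem}
\begin{aligned}
(\partial_t\pm c\,\partial_z)R_\pm&=\Psi_t+\dot n\cdot(cU\mp V),\\
(\partial_t\pm\partial_z)S_\pm&=-(\dot n\otimes n+n\otimes\dot n)(U\mp V).
\end{aligned}
\end{equation}

We take a large initial time $t_0$, and then an amplitude $a>0$ that is small depending on $t_0$. In this subsection constants are independent of $t_0$ and $a$, and $o(1)$ denotes a quantity that these choices make as small as we wish. Put $\varrho(t)=a\,\bar c(t)^{-1/2}$. We define a function $\chi$ and a time $T$ as follows.

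In cases (A) and (B), let $\chi=g^2\mu\varrho/\bar c^{\,2}$, and determine $T$ by $\int_{t_0}^T\bar c\chi\,dt=4$. In case (C), let $\chi=t^{-\sigma}$, and let $T$ be the first time after $t_0$ at which $\mu\varrho=2$. Then $T\to\infty$ as $a\to0$, and
\begin{equation}\label{aT}
a\sim T^{\alpha-1}\ \text{ in (A)},\qquad a\sim T^{-k+\alpha/4}\ \text{ in (B)},\qquad a\sim T^{-1}\ \text{ in (C)}.
\end{equation}
In (A) and (B) it follows that $\mu\varrho=o(1)$ on $[t_0,T]$. In all three cases
\begin{equation}\label{chi}
\sup_{[t_0,T]}\chi+\int_{t_0}^T\frac{\chi}{t}\,dt=o(1).
\end{equation}

Fix $\phi\in C_c^\infty(-\infty,0)$ with $|\phi|\le1$, $\phi(-1)=1$ and $\int\phi=0$. We prescribe the $C_c^\infty$ data
\begin{equation}\label{pdata}
\tilde w(t_0,z)=-\varrho(t_0)n(t_0)\int_0^z\phi,\qquad \partial_t\tilde w(t_0,z)=-\Psi\big(t_0,-\varrho(t_0)\phi(z)\big)n(t_0).
\end{equation}
Thus $p=-\varrho\phi$, $R_-=0$ and $S_\pm=0$ at $t_0$. Let $\bar Z(t)=\int_{t_0}^t\bar c$.

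A \emph{plane solution up to time $t_1$} is a smooth solution with data \eqref{pdata} on $\{t_0\le t\le t_1,\ z\ge Z(t)\}$, where $\dot Z=c$ and $Z(t_0)=-1$, which has $\theta>0$ and vanishes for $z\ge\bar Z(t)$. Both $Z$ and $\bar Z$ are characteristics of speed $c$, so $Z<\bar Z$.

\begin{lemma}\label{plane}
Every plane solution up to a time $t_1\le T$ satisfies
\begin{equation}\label{pb}
\bar Z-Z\le2,\qquad |U|\le2\varrho,\qquad |V|\le2\bar c\varrho,\qquad\text{and, in case {\rm(C)},}\quad Q\le t^{-\sigma}.
\end{equation}
There is no plane solution up to time $T$.
\end{lemma}

\begin{proof}
The bounds hold strictly at $t_0$. We assume them on an initial time interval and improve them.

\emph{Step 1: the coefficients.} We claim that $c\lesssim\bar c$ and
\begin{equation}\label{Psi}
|\Psi-\bar cp|+t\,|\Psi_t-\dot{\bar c}\,p|\lesssim\chi\bar c\varrho .
\end{equation}
In (A) and (B) we have $\mu|p|=o(1)$. The identity $c-\bar c=g^2(\theta^{-\gamma-1}-1)/(c+\bar c)$ gives $|c-\bar c|+t|c_t-\dot{\bar c}|\lesssim g^2\mu|p|/\bar c$. Integrating in $p$ proves \eqref{Psi}.

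In (C) we have $0<\theta\le5$, hence $g^2\lesssim Q$ and $|c_t|\lesssim t^{-1}g^2\theta^{-\gamma-2}$. Moreover $|\int_1^\theta x^{-\gamma-2}dx|\lesssim|\theta-1|\theta^{-\gamma-1}$. So the left side of \eqref{Psi} is $O(Q|p|)$, as required.

\emph{Step 2: the Riemann variables.} Work in the strip $Z\le z\le\bar Z$. Since $c$ is the largest speed, a characteristic traced backwards stays in the strip until it meets $t=t_0$ or $z=\bar Z$. At such a point $R_-$ and $S_\pm$ vanish. Characteristics of speed $c$ always reach $t=t_0$.

A characteristic of speed $-c$ spends time at most $1$ in the strip. By \eqref{riem} and \eqref{Psi},
\begin{equation}\label{Rm}
|R_-|\lesssim\bar c\varrho/t .
\end{equation}
The source for $S_\pm$ is $O(t^{-2}\bar c\varrho)$. If $\alpha\ge0$, then $\bar c\sim1$ and $\varrho\sim a$, so $|S_\pm|\lesssim\varrho/t_0$. If $\alpha<0$, then $\bar c\ge2$, and characteristics of speed $\pm1$ spend time $O(1/\bar c)$ in the strip. Hence $|S_\pm|\lesssim\varrho/t^2$. In either case $S_\pm=o(1)\varrho$.

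Since $2\Psi=R_++R_-$, estimates \eqref{Psi} and \eqref{Rm} give
\[
\Psi_t=\frac{\dot{\bar c}}{2\bar c}R_++O\big(\bar c\varrho\,(t^{-2}+\chi/t)\big).
\]
As $\bar c^{1/2}\varrho=a$, we conclude that
\[
\big|(\partial_t+c\,\partial_z)(\bar c^{\,-1/2}R_+)\big|\lesssim a\,(t^{-2}+\chi/t).
\]
By \eqref{chi}, along the characteristic of speed $c$ that starts at $z_0$,
\begin{equation}\label{profile}
p=-\varrho\,(\phi(z_0)+o(1)),\qquad n\cdot V=\bar c\varrho\,(\phi(z_0)+o(1)).
\end{equation}
This improves the bounds on $U$ and $V$. On $Z$ we have $p\le-\frac34\varrho$. Hence $c>\bar c$ there, and $\bar Z-Z\le1$.

\emph{Step 3: the bound on $Q$ in case {\rm(C)}.} For $t\le2t_0$ we have $\theta=1+o(1)$, so $Q\lesssim t^{-2\sigma}$. Let $t\ge2t_0$. From $Q\le1$ and $g^2\sim t^{3-\gamma}$ we get
\begin{equation}\label{thlow}
\theta\gtrsim t^{-1+\frac4{\gamma+1}} .
\end{equation}
Also $1+\mu\Psi=\theta+\int_1^\theta(c-1)\,d\theta'=\theta\,(1+O(Q))$. By \eqref{Rm} and \eqref{thlow}, the function $\Xi=1+\frac12\mu R_+$ equals $\theta\,(1+o(1))$. By \eqref{riem} it satisfies $|(\partial_t+c\,\partial_z)\Xi|\lesssim1/t$.

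Follow a characteristic of speed $c$ during $[t-t^{2\sigma},t]$. The function $\Xi$ changes by $O(t^{2\sigma-1})$, which is $o(1)\theta$ by \eqref{thlow}. So $\theta$ and $Q$ change by factors $1+o(1)$. The distance of this characteristic from $\bar Z$ stays in $[0,2]$. Therefore
\[
2\ge\int_{t-t^{2\sigma}}^t(c-\bar c)\,dt'\ge t^{2\sigma}\big(\tfrac14Q-g^2\big).
\]
Thus $Q\lesssim t^{-2\sigma}$, which improves $Q\le t^{-\sigma}$. This proves \eqref{pb}.

\emph{Step 4: breakdown.} Suppose that $t_1=T$. In (A) and (B), \eqref{profile} gives $c-\bar c\ge\frac12\bar c\chi$ on $Z$. Hence $\bar Z(T)-Z(T)\le1-2<0$, a contradiction. In (C), at the point $(T,Z(T))$ we have $\theta\le1-\frac34\mu\varrho<0$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

\emph{Step 1: oblique speeds.} Let $\bar y(t)=\int_{t_0}^t\nabla_\zeta\fc(A,e_1)\,dt'$, so that $\bar y_1=\bar Z$. Consider the covectors $\zeta=e_1\pm\vartheta e_j$, $2\le j\le d$. We claim that \eqref{pb} implies
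\begin{equation}\label{obl}
\fc(A+U\otimes e_1,\zeta)\le\zeta\cdot\dot{\bar y}+\kappa(t),
\end{equation}
with $\vartheta$ and $\kappa$ as in the table. The last column bounds $R_0:=\vartheta^{-1}(3+\int_{t_0}^T\kappa)$.
\[
\begin{array}{c|c|c|c}
&\vartheta&\kappa(t)&R_0\\\hline
\text{(A)}&T^{-1/2}&C(\vartheta^2+at^{-\alpha})&O(T^{1/2})\\
\text{(B)}&1&Ct^{-\alpha/2}&O(T^{1-\alpha/2})\\
\text{(C)}&T^{-\sigma/2}&C(\vartheta^2+t^{-\sigma})&O(T^{1-\sigma/2})
\end{array}
\]
In (A) and (C), $G(A)$ is bounded, so Taylor's formula and homogeneity give $\fc(A,\zeta)\le\zeta\cdot\dot{\bar y}+C\vartheta^2$. Case (A) now follows from \eqref{smooth}. In (B) and (C), \eqref{rankone} and $\mu|U|\le4$ give $|G(A+U\otimes e_1)|^2\lesssim Q$. This settles (C). It also settles (B), where $Q\sim g^2\gtrsim1$ and $|\dot{\bar y}|\lesssim g$.

\emph{Step 2: the data.} Multiply \eqref{pdata} by $\eta(y_2/R_0,\dots,y_d/R_0)$, where $\eta\in C_c^\infty$ equals $1$ on $[-1,1]^{d-1}$. Let $w$ be the solution of \eqref{eq} with these data at $t_0$. The time $t_0$ is now fixed. The $H^{s+1}\times H^s$ norm of the data is $O(aR_0^{(d-1)/2})$. By \eqref{aT}, this is at most a constant times
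\[
T^{\alpha-\alpha_d}\ \text{ in (A)},\qquad T^{1-k-\alpha/4}\le T^{(1-k)/2}\ \text{ in (B)},\qquad T^{-\sigma/2}\ \text{ in (C)}.
\]
It tends to $0$ with $a$. By Proposition \ref{local}, $w$ extends back to $t=0$, where its data are $C_c^\infty$ and arbitrarily small.

\emph{Step 3: comparison.} Suppose that $w$ exists on $[t_0,T]$. It is then smooth and compactly supported. Let $\tilde w$ be any plane solution up to a time $t_1\le T$. Apply Lemma \ref{dod} to the region given by
\[
y_1\ge Z(t),\qquad (e_1\pm\vartheta e_j)\cdot(y-\bar y(t))\ge-3-\int_t^T\kappa\qquad(2\le j\le d).
\]
The speed conditions hold by the definition of $Z$ and by \eqref{obl}. On the initial slice both sets of data vanish where $y_1\ge0$. Where $y_1\le0$ we have $|y_j|\le R_0$ for $j\geq2$, so they agree there too. Hence $w=\tilde w$ in the region. In particular
\begin{equation}\label{axis}
\tilde w(t,z)=w\big(t,\bar y(t)+(z-\bar Z(t))e_1\big)\qquad\text{for }z\ge Z(t),
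\end{equation}
and $\theta\det A$ equals the Jacobian $J$ of $w$ at the same point.

Plane solutions exist for a short time, by the local theory and finite speed of propagation in one space dimension. Let $t^*\le T$ be the supremum of the times $t_1\le T$ up to which one exists. By \eqref{axis}, these solutions agree with each other and extend smoothly to $t^*$, with $\theta>0$. If $t^*<T$, we extend the data at $t^*$ smoothly to $z<Z(t^*)$, keeping $\theta>0$, and solve locally again. This contradicts the definition of $t^*$. So there is a plane solution up to time $T$, which contradicts Lemma \ref{plane}. The lifespan of $w$ is therefore at most $T$. \qed

\section{Norm inflation at the critical exponent}\label{s4}

In this section $k=1$ and $\alpha=\alpha_d=1-\beta$. For a smooth solution $w$ let $H(t,y,\zeta)=\fc(A+\nabla w,\zeta)$. A \emph{ray} is a solution of $\dot y=\nabla_\zeta H$, $\dot\zeta=-\nabla_yH$ with $\zeta\ne0$.

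\begin{pro}\label{ray}
For all $\varepsilon>0$ and $L>1$ there are $T>0$, a solution $w\in C^\infty([0,T];H^\infty)$ with $\|\partial w(0)\|_{H^s}\le\varepsilon$ and $|\nabla w|\le\delta_0/2$, and a ray with $|\zeta(0)|\le2/L$ and $|\zeta(T)|=1$.
\end{pro}

We use a parameter $K$, to be chosen in terms of $L$, and a parameter $N\to\infty$. Set
\[
T=e^N,\qquad T_1=T^{3/4},\qquad t_0=N^4.
\]
Until Proposition \ref{ray} is proved, constants may depend on $K$, the symbol $o(1)$ refers to $N\to\infty$, and time norms are over $[t_0,T]$ unless stated otherwise.

\subsection{Construction of approximate solutions}

Let $b(t)=\nabla_\zeta\omega(t,e_1)$, and use the moving coordinates $(z,z')=y-\int_0^tb\in\R\times\R^{d-1}$. Put $\mathsf a=I+\jt^{-\alpha}G_\infty^\top G_\infty$ and $\cL_0=\partial_t^2-\mathsf a_{ij}\partial_i\partial_j$. For scalar $\varphi$ we have
\[
\cL(G_\infty\nabla\varphi)=G_\infty\nabla\cL_0\varphi .
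\]
Since $b=\mathsf ae_1/\sqrt{\mathsf a_{11}}$, the first row and column of $\mathsf a-b\otimes b$ vanish. So in the moving coordinates
\begin{equation}\label{L0}
\cL_0=-(2\partial_t\partial_z+\Delta')+\partial_t^2+O(t^{-\alpha})\nabla\partial_t+O(t^{-\alpha})\nabla'^2+O(t^{-1-\alpha})\nabla,
\end{equation}
where primes refer to $z'$ and the coefficients depend only on $t$.

Fix a real $\psi\in C_c^\infty(\R)$ with $\psi=0$ on $[0,\infty)$ and $\psi''<0$ on $[-1,0)$. By modifying it in $z<-1$, we arrange that $\hat\psi(\lambda)=\int e^{-i\lambda z}\psi\,dz=O(|\lambda|^3)$. Define a real function $\Phi(t,z,z')$ by its Fourier transform in $z$:
\[
\hat\Phi(t,\lambda,z')=\frac{(-i\lambda)^{-\beta}\hat\psi(\lambda)}{\mathrm B(\beta,\beta)}\,(1+it/\lambda)^{-2\beta}\exp\Big(-\frac{|z'|^2}{2(1+it/\lambda)}\Big).
\]
Here $\mathrm B$ is the Beta function and powers are principal. The full Fourier transform of $\Phi$ is a constant times
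\[
(-i\lambda)^{-\beta}\hat\psi(\lambda)\,e^{-|\zeta'|^2/2}e^{-it|\zeta'|^2/(2\lambda)}.
\]
Hence $(2\partial_t\partial_z+\Delta')\Phi=0$. For $t\ge0$ this transform belongs to the Hardy space of $\operatorname{Im}\lambda>0$. By the Paley--Wiener theorem, $\Phi=0$ for $z\ge0$. For $j\le2$ and all $i,l$,
\begin{equation}\label{Phib}
\|\partial_t^j\partial_z^i\nabla'^l\Phi(t)\|_{L^p}\lesssim\jt^{-2\beta(1-2/p)},\qquad 2\le p\le\infty .
\end{equation}
For $p=2$ this is Plancherel's theorem. For $p=\infty$ it is the dispersive estimate for the Schr\"odinger equation in $z'$, integrated in $\lambda$. The other cases follow by interpolation. Finally, the identity $\int_0^\infty t^{\beta-1}(1+it/\lambda)^{-2\beta}dt=\mathrm B(\beta,\beta)(-i\lambda)^\beta$ gives
\begin{equation}\label{beta}
\int_0^\infty t^{\beta-1}\Phi(t,z,0)\,dt=\psi(z).
\end{equation}

We now superpose rescaled copies of $\Phi$:
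\[
\varphi=\frac KN\int_{T_1}^T\tau^{-\beta}\,\Phi\Big(\frac t\tau,z,\frac{z'}{\sqrt\tau}\Big)\frac{d\tau}\tau,\qquad w_1=G_\infty\nabla\varphi .
\]

\begin{lemma}\label{approx}
We have $\varphi=0$ for $z\ge0$. In the moving coordinates, for $j\le2$ and all $i,l$,
\begin{equation}\label{phib}
\|\partial_t^j\partial_z^i\nabla'^l\varphi(t)\|_{L^p}\lesssim T_1^{-j-l/2}\cdot
\begin{cases}N^{-1}t^{-\beta(1-2/p)},&2<p\le\infty,\\ N^{-1/2},&p=2.\end{cases}
\end{equation}
Moreover $\|\cL w_1\|_{L^1H^\ell}\lesssim N^{-2}$ for every $\ell$, and
\begin{equation}\label{onaxis}
\int_{t_0}^T\sup_z\Big|t^{-\alpha}\partial_z^2\varphi(t,z,0)-\frac K{Nt}\mathbf 1_{t\ge T_1}\psi''(z)\Big|\,dt\lesssim N^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta_p=\beta(1-2/p)$. By \eqref{Phib}, the left side of \eqref{phib} is at most
\[
\frac CN\int_{T_1}^T\tau^{-j-l/2-\beta_p}(1+t/\tau)^{-2\beta_p}\frac{d\tau}\tau .
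\]
This proves \eqref{phib} unless $p=2$ and $j=l=0$. In that case Plancherel's theorem gives
\[
\|\partial_z^i\varphi\|_{L^2}^2=\frac C{N^2}\int_{T_1}^T\!\int_{T_1}^T\frac{(\tau\tau')^\beta}{(\tau+\tau')^{2\beta}}\frac{d\tau\,d\tau'}{\tau\tau'}\lesssim N^{-1}.
\]
Since $(2\partial_t\partial_z+\Delta')\varphi=0$ and $\alpha\ge\frac12$, formula \eqref{L0} gives
\[
\|\cL w_1\|_{L^1H^\ell}\lesssim TT_1^{-2}+T^{1-\alpha}T_1^{-1}+t_0^{-\alpha}\lesssim N^{-2}.
\]
For the last claim, write
\[
t^{-\alpha}\partial_z^2\varphi(t,z,0)=\frac K{Nt}\int_{t/T}^{t/T_1}\tau^{\beta-1}\partial_z^2\Phi(\tau,z,0)\,d\tau .
\]
For $t\le T_1$ the integral is $O((t/T_1)^\beta)$. For $t\ge T_1$ it is $\psi''(z)+O((t/T)^\beta+(T_1/t)^\beta)$, by \eqref{Phib} and \eqref{beta}. These errors have bounded integrals with respect to $dt/t$.
\end{proof}

\subsection{The exact solution}

\begin{lemma}\label{exact}
For large $N$, the solution $w$ of \eqref{eq} that has the same data as $w_1$ at $t_0$ exists on $[0,T]$. It satisfies $\sup|\nabla w|+\|\partial w(0)\|_{H^s}\lesssim N^{-1/2}$ and
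\[
\int_0^{t_0}\jt^{-\alpha}\|\nabla^2w\|_{L^\infty}\,dt+\int_{t_0}^Tt^{-\alpha}\|\nabla(w-w_1)\|_{L^\infty}\,dt=o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{phib}, $\|\partial w(t_0)\|_{H^s}\lesssim N^{-1/2}$. For $q>1/\beta$ close to $1/\beta$ we have $\|\jt^{-\alpha}\|_{L^{q'}(0,t_0)}\lesssim N^{1/4}$. Proposition \ref{apriori} then gives all the assertions on $[0,t_0]$.

On $[t_0,T]$ we first correct $w_1$. Let $\cL w_2=\cQ(\nabla w_1)\nabla^2w_1$, with zero data at $t_0$. By \eqref{phib} with $p=8/3$, the source is $O(N^{-2}t^{-\alpha-\beta/2})$ in every $W^{\ell,4/3}$. Since $\alpha+\beta/2=1/q_0$, Lemma \ref{strich}(b) gives, for every $\ell$,
\begin{equation}\label{w2}
\|\partial w_2\|_{L^\infty H^\ell}+N^{-1}\|t^{-\alpha}\partial w_2\|_{L^1W^{\ell,\infty}}\lesssim N^{-1-\beta/2}.
\end{equation}
Thus $w_a=w_1+w_2$ satisfies $\|\partial w_a\|_{L^\infty H^\ell}\lesssim N^{-1/2}$ and $\|t^{-\alpha}\partial w_a\|_{L^1W^{\ell,\infty}}\lesssim1$. By \eqref{split},
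\[
\cP(w_a)=\cL w_1-\mathcal R\nabla^2w_a-\big[\cQ(\nabla w_a)\nabla^2w_a-\cQ(\nabla w_1)\nabla^2w_1\big].
\]
The $H^\ell$ norm of the bracket is at most $Ct^{-\alpha}\|(\nabla w_1,\nabla w_2)\|_{W^{\ell+1,\infty}}\|\nabla w_2\|_{H^{\ell+1}}$. Hence $\|\cP(w_a)\|_{L^1H^\ell}\lesssim N^{-1-\beta/2}$.

The difference $h=w-w_a$ has zero data at $t_0$ and solves
\[
\partial_t^2h-\Delta h-\cC(A+\nabla w)\nabla^2h=\big[\cQ(\nabla w)-\cQ(\nabla w_a)\big]\nabla^2w_a-\cP(w_a).
\]
Assume, on an initial time interval, that
\begin{equation}\label{booth}
\|\partial h\|_{L^\infty H^4}\le N^{-1/2},\qquad \|t^{-\alpha}\partial h\|_{L^1W^{1,\infty}}\le1.
\end{equation}
Set
\begin{gather*}
\Theta=t^{-1-\alpha}+t^{-\alpha}\big(\|\partial w_a\|_{W^{5,\infty}}+\|\partial h\|_{W^{1,\infty}}\big),\\
E^2=\sum_{|\nu|\le4}\int\big(|\partial\partial_y^\nu h|^2+(G(F):\nabla\partial_y^\nu h)^2\big)\,dy .
\end{gather*}
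By \eqref{smooth}, the first derivatives of $\cC(A+\nabla w)$ in $t$ and $y$ are $O(\Theta)$. To estimate commutators, split this coefficient as $\cC(A)+\cQ(\nabla w_a)+[\cQ(\nabla w)-\cQ(\nabla w_a)]$. The first term does not depend on $y$. The second is $O(\Theta)$ in $W^{4,\infty}$. The third is $O(\Theta)$ in $W^{1,\infty}$ and $O(t^{-\alpha}E)$ in $H^4$. The energy identity and the Moser estimates therefore give
\[
\dot E+\|\cL h\|_{H^3}\lesssim\Theta E+\|\cP(w_a)\|_{H^4}.
\]
Since $\int\Theta\,dt\lesssim1$, we get $\sup E+\|\cL h\|_{L^1H^3}\lesssim N^{-1-\beta/2}$. Lemma \ref{strich}(b) now gives $\|t^{-\alpha}\partial h\|_{L^1W^{1,\infty}}\lesssim N^{-\beta/2}$. This improves \eqref{booth}, so the solution exists and these bounds hold up to $T$. Together with \eqref{w2}, they prove the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{ray}}

By \eqref{phib}, $\nabla w_1=\partial_z^2\varphi\;G_\infty e_1\otimes e_1+O(N^{-1}t^{-\beta}T_1^{-1/2})$. Expand the last identity in \eqref{rankone} to first order, and use \eqref{smooth} and Lemma \ref{exact}. We obtain
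\begin{equation}\label{Hexp}
\int_{t_0}^T\sup_y\big|H(t,y,e_1)-b_1(t)+c_0t^{-\alpha}\partial_z^2\varphi\big|\,dt=o(1),
\end{equation}
where $c_0=\frac{\gamma+1}2|G_\infty e_1|^2\,m(\infty)\cdot G_\infty e_1$. Indeed, the integrand is bounded by a constant times
\[
t^{-1-\alpha}+t^{-\alpha}\|\nabla(w-w_1)\|_{L^\infty}+(Nt)^{-1}\big(T_1^{-1/2}+t^{-\alpha}+t^{-\beta}\big).
\]
We have $c_0>0$, because $G_\infty e_1$ is a positive multiple of $m(\infty)$.

Write $H=|\mathcal G\zeta|$ with $\mathcal G=(I+G^\top G)^{1/2}$. Call a path on $[t_0,T]$ \emph{admissible} if $z(t_0)\le0$ and $\dot y=\mathcal G(t,y)\mathsf e(t)$ for a measurable $\mathsf e$ with $|\mathsf e|\le1$. We maximize
\[
\mathcal J=z(T)-L^{-1}z(t_0)
\]
over admissible paths.

\emph{Step 1: a good path.} Solve $\dot y=\nabla_\zeta H(t,y,e_1)$ with $(z,z')(t_0)=(-1,0)$. This path is admissible, and $\dot z=H(t,y,e_1)-b_1$. Also $|\dot z'|\lesssim t^{-1-\alpha}+t^{-\alpha}\|\nabla w\|_{L^\infty}$, so $|z'|\lesssim1$. By \eqref{phib} with $l=1$, \eqref{onaxis} and \eqref{Hexp},
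\[
\dot z=-\frac{c_0K}{Nt}\mathbf 1_{t\ge T_1}\psi''(z)+f(t),\qquad \|f\|_{L^1}=o(1).
\]
Let $Z$ solve $\dot Z=-c_0\psi''(Z)$ with $Z(0)=-1$. Gronwall's inequality gives $z(T)=Z(K/4)+o(1)$. By the choice of $\psi$, the function $Z$ increases to $0$. Fix $K$ so that $Z(K/4)>-\frac1{2L}$. Then this path has $\mathcal J>\frac1{2L}$ for large $N$.

\emph{Step 2: a maximizer.} Every admissible path satisfies $\dot z\le H(t,y,e_1)-b_1$. Since $\varphi=0$ for $z\ge0$, \eqref{Hexp} shows that paths with $z(t_0)=0$ have $\mathcal J\le o(1)$. For fixed $N$, $\partial_z^2\varphi\to0$ as $|y|\to\infty$, uniformly on $[t_0,T]$, and all paths have bounded speed. So paths that start sufficiently far away have $\mathcal J\le(1-L^{-1})z(t_0)+o(1)\le o(1)$.

The velocity sets are compact and convex. By Filippov's theorem \cite{Cesari}, the admissible paths starting in a given closed ball form a compact set in the uniform topology. Thus, for large $N$, a maximizer exists, and it has $z(t_0)<0$.

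\emph{Step 3: the ray.} Both endpoints of the maximizer are locally free. The Pontryagin maximum principle \cite{Cesari} gives a costate $\zeta(t)$ with
\[
\dot\zeta=-\nabla_y(\zeta\cdot\mathcal G\mathsf e),\qquad \zeta(T)=e_1,\qquad\zeta(t_0)=L^{-1}e_1,
\]
such that $\mathsf e(t)$ maximizes $\zeta\cdot\mathcal G\mathsf e$ for almost every $t$. Hence $\mathsf e=\mathcal G\zeta/|\mathcal G\zeta|$, and $(y,\zeta)$ is a ray. Continue it back to $t=0$. Since $|\dot\zeta|\lesssim\jt^{-\alpha}|\nabla^2w||\zeta|$, Lemma \ref{exact} gives $|\zeta(0)|\le2/L$ for large $N$. The same lemma gives the required bounds on $w$. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

Take $w$, $T$ and a ray $(y(t),\zeta(t))$ from Proposition \ref{ray}, with $\varepsilon/2$ in place of $\varepsilon$. We have $|\zeta|\le H\le C_0|\zeta|$, where $C_0$ depends only on $A$ and $\gamma$. The symbols $O$ and $o$ now refer to a new parameter $\Lambda\to\infty$, with $w$ fixed.

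By \eqref{lag}, the linearized operator is $\cP'h=\partial_t^2h-\dv(\mathcal W''(F)\nabla h)$. It is real and formally self-adjoint. Its principal symbol is $(|\zeta|^2-\tau^2)I+G\zeta\otimes G\zeta$. The characteristic $\tau=-H$ is simple, because $G$ is invertible. We use the Gaussian beam construction \cite{Ralston} along the ray:
\[
h=\Lambda^{\frac d4-s-1}(a_0+\Lambda^{-1}a_1)e^{i\Lambda\phi}.
\]
The complex phase satisfies $\phi=0$, $\nabla\phi=\zeta(t)$ and $\operatorname{Im}\nabla^2\phi>0$ on the curve $y=y(t)$, and it solves $\partial_t\phi+H(t,y,\nabla\phi)=0$ to high order there.

To choose the amplitudes, put $\mathsf n=G\nabla\phi$ and use the complex bilinear dot product. Up to the error in the eikonal equation,
\[
e^{-i\Lambda\phi}\cP'(ae^{i\Lambda\phi})=\Lambda^2\big(\mathsf n\otimes\mathsf n-(\mathsf n\cdot\mathsf n)I\big)a+\Lambda\mathcal Ta+\cP'a,
\]
where $\mathcal T$ has order one. Take $a_0$ to be a scalar multiple of $\mathsf n$. The condition $\mathsf n\cdot\mathcal Ta_0=0$ is a homogeneous transport equation for this scalar. We solve it to high order on the curve, with a nonzero initial value. Then we put $a_1=\mathcal Ta_0/(\mathsf n\cdot\mathsf n)$ and cut off both amplitudes near the curve. Uniformly on $[0,T]$,
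\[
\|h\|_{L^2}\sim\Lambda^{-s-1},\qquad\|\cP'h\|_{L^2}=O(\Lambda^{-s-1}),\qquad\|\partial h\|_{W^{1,\infty}}=O(\Lambda^{\frac d4+1-s})=o(1).
\]

By self-adjointness, $\frac d{dt}\operatorname{Im}\int\bar h\cdot\partial_th=\operatorname{Im}\int\bar h\cdot\cP'h=O(\Lambda^{-2s-2})$. On the other hand, $\operatorname{Im}\int\bar h\cdot\partial_th=-(1+o(1))\Lambda H\|h\|_{L^2}^2$, with $H$ evaluated on the ray. So $H\|h\|_{L^2}^2$ is constant up to a factor $1+o(1)$. The Fourier transform of $h(t)$ concentrates at $\Lambda\zeta(t)$ on the scale $\Lambda^{1/2}$. Therefore
\[
\|\partial\operatorname{Re}h\|_{H^s}^2=\big(\tfrac12+o(1)\big)\Lambda^{2s+2}|\zeta|^{2s}(H^2+|\zeta|^2)\|h\|_{L^2}^2 .
\]
Multiply $h$ by a constant so that $\|\partial\operatorname{Re}h(0)\|_{H^s}\to\varepsilon/4$. Let $P$ be the projection onto frequencies of size at least $\Lambda/2$. For large $\Lambda$ we obtain
\begin{equation}\label{gain}
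(\Lambda/2)^s\|P\,\partial\operatorname{Re}h(T)\|_{L^2}\ge c_1\varepsilon L^{s+\frac12},
\end{equation}
where $c_1>0$ depends only on $C_0$ and $s$.

Let $w^\Lambda$ be the solution of \eqref{eq} with the same data as $w+\operatorname{Re}h$ at $t=0$. Then $\|\partial w^\Lambda(0)\|_{H^s}\le\varepsilon$ for large $\Lambda$. Suppose that, for all large $\Lambda$, we have $\|\partial w^\Lambda\|_{H^s}<\varepsilon^{-1}$ throughout the lifespan. Taylor's formula gives
\[
\|\cP(w+\operatorname{Re}h)\|_{L^2}\lesssim\|\cP'h\|_{L^2}+\|\nabla h\|_{W^{1,\infty}}\|\nabla h\|_{L^2}=o(\Lambda^{-s}).
\]
Put $v=w^\Lambda-w-\operatorname{Re}h$. As long as $t\le T$ and $|\nabla v|\le\delta_0/4$, the energy estimate in the proof of Lemma \ref{dod}, applied on all of $\R^d$ with this source, gives $\|\partial v\|_{L^2}=o(\Lambda^{-s})$. Interpolation with the $H^s$ bound gives $\|\nabla v\|_{L^\infty}=o(1)$. By Proposition \ref{local}, $w^\Lambda$ exists and these estimates hold up to $T$. Since $\Lambda^s\|P\partial w(T)\|_{L^2}\to0$, inequality \eqref{gain} yields
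\[
\varepsilon^{-1}>\|\partial w^\Lambda(T)\|_{H^s}\ge c_1\varepsilon L^{s+\frac12}-o(1).
\]
This is false if $L$ was chosen large enough. The proof of Theorem \ref{main} is complete. \qed

\section{Optimal rates in the Eulerian coordinate}\label{s5}

We prove Corollary \ref{rates}. Here $A=\jt I$, $k=0$, $s=3$ and $\alpha>2$. The hypotheses give $\|w(0)\|_{H^4}+\|\partial_tw(0)\|_{H^3}\le C\varepsilon$. By Theorem \ref{main}(i), $\|\partial w\|_{H^3}\le C\varepsilon$, and hence $\|w\|_{H^3}\le C\varepsilon\jt$. At the point $x=\xi(t,y)$,
\[
\rho-\bar\rho=\jt^{-d-1}f_1,\qquad u-\bar u=f_2,\qquad F-\bar F=f_3,
\]
where
\[
f_1=\jt\Big(\frac1{\det(I+\jt^{-1}\nabla w)}-1\Big),\qquad f_2=\partial_tw-\frac w{\jt},\qquad f_3=\nabla w .
\]
Thus $\|f_j\|_{H^3}\le C\varepsilon$. We have $\xi=\jt\eta$ with $\|\nabla\eta-I\|_{H^3}\le C\varepsilon$, so composition with $\eta^{-1}$ is uniformly bounded on $H^3$. Scaling gives
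\[
\|\nabla_x^i(f_j\circ\xi^{-1})\|_{L^2_x}\lesssim\jt^{\frac d2-i}\|f_j\|_{H^3},\qquad
\|\nabla_x(f_j\circ\xi^{-1})\|_{L^2_x}\sim\jt^{\frac d2-1}\|\nabla f_j\|_{L^2}.
\]
The first relation proves \eqref{new}.

For the lower bounds, fix $0\ne\phi\in C_c^\infty(\R^d)$ and prescribe $(w,\partial_tw)=(0,\varepsilon\nabla\phi)$ at a large time $t_1$. By Propositions \ref{local} and \ref{apriori}, the solution exists on $[0,\infty)$ for small $\varepsilon$, and its data at $t=0$ have size at most $C(t_1)\varepsilon$. Let $w_0$ be the free wave with the same data at $t_1$. By the Riemann--Lebesgue lemma, the $L^2$ norms of
\[
-\nabla\dv w_0,\qquad\nabla\partial_tw_0,\qquad\nabla^2w_0
\]
all tend to $\varepsilon\|\Delta\phi\|_{L^2}/\sqrt2$. By \eqref{box}, for $t\ge t_1$ these functions differ in $L^2$ from $\nabla f_1,\nabla f_2,\nabla f_3$, respectively, by at most $C\varepsilon/t_1$. Fixing $t_1$ large, we get $\|\nabla f_j\|_{L^2}\gtrsim\varepsilon$ for all large $t$. This is the lower bound for $i=1$. The cases $i=0,2,3$ follow from it, from \eqref{new}, and from $\|\nabla^if\|_{L^2}^2\le\|\nabla^{i-1}f\|_{L^2}\|\nabla^{i+1}f\|_{L^2}$ with $i=1,2$. \qed

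\end{document}
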